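\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{theorem}[conj]{Theorem}
\newtheorem{corol}[conj]{Corollary}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\para}{\refstepcounter{theo}\vspace{0.2cm}\noindent\textbf{\thetheo~}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Degenerations and connectedness of\\ Severi varieties of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

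\section*{Introduction}

\para \textbf{Notations.}
Throughout, $S$ is a complex projective $K3$ surface, $\sigma$ is a non-zero holomorphic $2$-form on $S$, and $A$ is a very ample line bundle. A curve is an effective divisor $C$, and its degree is $C\cdot A$. The genus $g(C)$ of an integral curve is its geometric genus.

For a line bundle $M$, the Severi variety $V_{M,h}$ is the closure in $|M|$ of the set of integral nodal curves of genus $h$. It is empty or of pure dimension $h$ (see \cite[\S 1]{dedieu}). When $\Pic(S)=\Z\cdot L$ with $L$ ample, we write $V_{k,h}$ for $V_{kL,h}$, and $p_a(k)=1+k^2L^2/2$.

\para \textbf{Severi varieties.}
Harris \cite{harris} proved the irreducibility of the Severi varieties of the plane in two steps. The first and harder one shows that every component contains nodal curves of smaller genus. The second is a monodromy computation. The first step has been extended to many toric surfaces by Christ, He and Tyomkin \cite{cht}.

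On a general $K3$ surface, much is known in the primitive class $k=1$. Chen \cite{chen19} proved that every component of $V_{1,h}$, $h\geq1$, contains curves of genus $h-1$. Bruno and Lelli-Chiesa \cite{blc} proved that $V_{1,h}$ is connected for $h\geq 1$ and irreducible for $h\geq4$. Both papers specialize the surface, and both rely on $L$ being primitive.

For $k\geq2$ the linear system contains reducible and non-reduced curves. The irreducibility results of Keilen \cite{keilen}, Kemeny \cite{kemeny}, and Ciliberto and Dedieu \cite{cd} require the number of nodes to be a small fraction of $p_a(k)$, so that the nodes are in general position. Dedieu proposed the following statement, in which the nodes may account for almost all of the arithmetic genus.

\begin{conj}[\cite{dedieu}]\label{conj}
Fix $\epsilon>0$. For $k$ large and $\epsilon p_a(k)\leq h\leq p_a(k)$, the union of the varieties $V_{k,h}$ over the moduli space of polarized $K3$ surfaces of given degree is irreducible.
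\end{conj}

He showed that it implies that a very general $K3$ surface has no dominant self-rational map of degree greater than one. Proofs of this last assertion have been proposed in \cite{chen10} and \cite{kk}, but it is listed as open in \cite[Problem 8]{report}. We make no use of it.

\para \textbf{Results.}
We prove the degeneration theorem and the connectedness theorem in the whole range of conjecture~\ref{conj}. No genericity is needed. The first one holds on every projective $K3$ surface.

\begin{theorem}\label{degen}
Given $S$, $A$ and $\epsilon>0$, there is an integer $e_0$ with the following property. Let $M$ be a line bundle of degree $e\geq e_0$, let $h\geq\epsilon e^2$, and let $V$ be an irreducible component of $V_{M,h}$. Let $\partial V$ be the union of the irreducible components of $V_{M,h-1}$ that are contained in $V$. Then $\partial V$ is non-empty and connected, and it meets every closed subvariety of $V$ of codimension at most $\epsilon^2e^2/16$.
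\end{theorem}

Thus each component has a discriminant made of integral nodal curves, and this discriminant has some of the positivity of a dual variety. The nodes of an integral nodal curve can be smoothed independently, so iterating the theorem gives Harris' reduction.

\begin{corol}
Assume $\Pic(S)=\Z\cdot L$ and fix $\epsilon>0$. For $k$ large and $\epsilon p_a(k)\leq h'\leq h\leq p_a(k)$, every component of $V_{k,h}$ contains a component of $V_{k,h'}$. If moreover $V_{k,h'}$ is irreducible, with full symmetric monodromy on the nodes, then $V_{k,h}$ is irreducible.
\end{corol}

\begin{theorem}\label{connected}
Assume $\Pic(S)=\Z\cdot L$ and fix $\epsilon>0$. For $k$ large and $\epsilon p_a(k)\leq h\leq p_a(k)$, the Severi variety $V_{k,h}$ is connected.
\end{theorem}

This is conjecture~\ref{conj} with ``connected'' in place of ``irreducible'', for each surface separately. We do not prove irreducibility. The curves through which we join the components are reducible, and we do not control the branches of $V_{k,h}$ at such curves.

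\para \textbf{Methods.}
The classical way to force a degeneration is to make the curve contain a fixed curve. On a $K3$ surface this may produce multiple components, which we want to avoid. We impose instead a point of large but bounded multiplicity at a very general point of $S$. Either the genus drops at that point, or the condition costs few dimensions, or the curve breaks. In section~\ref{forcing} we show that the last two outcomes cannot go on for long.

The curve obtained may still have multiple components far from the point, and we know nothing about them. Section~\ref{local} shows that it is nevertheless a limit of integral nodal curves of genus $h-1$ in $V$. Theorem~\ref{connected} is deduced in section~\ref{conn}.

The dimension bounds of section~\ref{families} go back to Arbarello and Cornalba \cite{ac}; see \cite{ds} for the $K3$ case. The count in proposition~\ref{higher} is a local form of those of Caporaso and Harris \cite{ch} and Vakil \cite{vakil}. The idea of making branch points collide, in lemma~\ref{equations}, is that of Diaz \cite{diaz}.

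\section{Families of curves on $K3$ surfaces}\label{families}

Let $T$ be a connected complex manifold, locally closed in a linear system on $S$, whose members $C_t$ are integral of the same genus $g$. Their normalizations form a smooth family $f:\mathcal{C}\to S$ (see \cite{teissier}).

Given a tangent vector $v$ to $T$ at $t$, contract $f^*\sigma$ with a local lift of $v$ and restrict to the fibre. This gives a holomorphic $1$-form $\eta_v$ on the normalization of $C_t$, which we call a \emph{characteristic form}. If locally $\sigma=\phi\,dz\wedge dw$ and $f=(z(u,t),w(u,t))$, then
\begin{equation}\label{char}
\eta_v=\phi\cdot(\dot z\,w'-\dot w\,z')\,du,
\end{equation}
where the dot is the derivative along $v$ and the prime is $\partial/\partial u$.

\begin{lem}\label{forms}
(i) The map $v\mapsto\eta_v$ is injective, so $\dim T\leq g$.\\
(ii) Let $Y\to S$ be a sequence of blow-ups, and let $K_Y$ be the divisor of the pull-back of $\sigma$. Fix finitely many points of $Y$, with local coordinates $z,w$ centred at each of them. For $t$ general, all the characteristic forms vanish on a divisor of degree
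$$K_Y\cdot C'_t+\sum_\beta(\ord_\beta z+\ord_\beta w-1),$$
where $C'_t$ is the strict transform and $\beta$ runs over its branches at the fixed points.
\end{lem}

\pf If $\eta_v=0$, the derivative along $v$ of the equation of $C_t$ vanishes on $C_t$, so $v=0$. For (ii), use (\ref{char}) on $Y$, where $\phi$ is an equation of $K_Y$. Near a general $t$, a branch through a fixed point can be placed at $u=0$, with constant orders for $z$ and $w$. Then $\dot z$ and $\dot w$ have at least these orders. \eop

\begin{lem}\label{gonality}
For each $n$ there is a constant $c_n$, depending only on $n$, $S$ and $A$, with the following property. Assume that the curves have degree at most $e$ and that $\dim T>c_ne$. If the characteristic forms at a general point vanish on a divisor of degree $\kappa$, then $\dim T\leq g-\min(\kappa,n)$.
\end{lem}

\pf Embed $\mathrm{Sym}^rS$, $r\leq n$, in a projective space by a multiple of the line bundle induced by $A$. A map of degree $r$ from the normalization of $C_t$ to $\P^1$ gives a morphism $\P^1\to\mathrm{Sym}^rS$. Its degree is at most a constant times $e$, and it determines $C_t$. Such morphisms depend on at most $c_ne$ parameters. So the general $C_t$ has gonality greater than $n$, and any effective divisor of degree at most $n$ imposes independent conditions on its holomorphic forms. \eop

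We take $c_n$ increasing in $n$.

\begin{lem}\label{nodal}
If $\dim T=g>c_4e+3$, the general $C_t$ is nodal.
\end{lem}

\pf Otherwise, fix the position of a singular point which is not a node. This costs at most $2$ dimensions. If the point has a singular branch or at least three branches, the forms then vanish on a divisor of degree $3$. If it has two smooth tangent branches, fix the tangent direction too. The total cost is at most $3$, and the forms vanish on a divisor of degree $4$. Both cases contradict lemma~\ref{gonality}. \eop

\begin{lem}\label{limit}
Let $\sum a_iQ_i$ be a limit of integral curves of genus $g$, the $Q_i$ being integral and distinct. Then
$$g\geq\sum_{g(Q_i)\geq1}\bigl(a_i(g(Q_i)-1)+1\bigr)\geq\sum_i g(Q_i).$$
\end{lem}

\pf Take a stable limit of the normalization maps. Its components over $Q_i$ have total degree $a_i$. Apply the Riemann--Hurwitz formula to them. \eop

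\section{Nodal degenerations near a singular curve}\label{local}

\subsection{The jump at a reduced point}

Let $(\Gamma_t)$ be a family of curves on a smooth surface, parametrized by an irreducible analytic germ $(T,p)$. Let $y$ be a point at which $\Gamma_p$ is reduced, of multiplicity $m$, with $b$ branches. Choose a small bidisc $B$ around $y$, with coordinates $z,w$ such that $z=0$ is not tangent to $\Gamma_p$ and $z$ makes each $\Gamma_t\cap B$ an $m$-sheeted cover of a disc.

Let $\delta_B(t)$ be the sum of the $\delta$-invariants of $\Gamma_t$ in $B$. It is upper semicontinuous. Let $\theta_B(t)\geq0$ be its excess over its general value, and call $\theta(p,y)=\theta_B(p)$ the \emph{jump} at $y$.

The normalization $\Sigma_t$ of $\Gamma_t\cap B$ is a Riemann surface with $b$ boundary circles, and its Euler characteristic is $b-2(\delta_B(p)-\delta_B(t))$. So if, for $t$ general, its connected components have genera $g_\alpha$ and $b_\alpha$ boundary circles, then
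\begin{equation}\label{jump}
\theta(p,y)=\sum_\alpha(g_\alpha+b_\alpha-1).
\end{equation}
We use Teissier's theorem \cite{teissier}: if the base is normal and $\delta_B$ is constant, the $\Sigma_t$ form a smooth family.

\begin{lem}\label{equations}
Assume that $T$ is normal.\\
(i) If $\theta(p,y)=0$, there is an analytic subset through $p$, defined by $m$ equations, along which $\Gamma_t$ has multiplicity at least $m$ at $y$.\\
(ii) If $\theta(p,y)>0$, there is an analytic subset through $p$, defined by at most $m$ equations, along which $\theta_B>0$. If $m=2$, one equation is enough.
\end{lem}

\pf \emph{(i)} Each branch of $\Gamma_p$ deforms as a parametrized disc $(z_t(u),w_t(u))$. If the branch has multiplicity $a$, then $z_t$ is a unit times a monic polynomial of degree $a$. By Weierstrass division, $a$ equations express that $z_t$ divides $w_t$. When they hold, the disc contributes $a$ to the multiplicity at $y$.

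\emph{(ii)} Where $\theta_B(t)=0$, let $P_t(z)$ be the monic polynomial defining the branch divisor of $z$ on $\Sigma_t$, and let $c$ be the number of components of $\Sigma_t$. The coefficients of $P_t$ are bounded and holomorphic, so they extend to $T$. Since $P_p$ divides the discriminant of $\Gamma_p$, it is a power of $z$.

By (\ref{jump}) some component of the general $\Sigma_t$ is not a disc, so $\deg P_t=m-\chi(\Sigma_t)\geq m-c+1$. On the other hand, where $\theta_B(t)=0$ each fibre of $z$ has at least $c$ points, so the roots of $P_t$ have multiplicity at most $m-c$. It is therefore enough to require that $z^{m-c+1}$ divide $P_t$. If $m=2$, then $c=1$, and it is enough to require that the discriminant of $P_t$ vanish. \eop

\subsection{Critical points}

We now fix a line bundle $M$ of degree $e$ on $S$ and a component $V$ of $V_{M,h}$. Let $N$ be the normalization of $V$, and let $C_p$ be the curve attached to $p\in N$. Let $\gamma(p)$ be the sum of the genera of the distinct components of $C_p$. Let $\Delta\subset N$ be the union of the prime divisors which map onto a component of $V_{M,h-1}$. The image of $\Delta$ in $V$ is $\partial V$. Codimensions and jumps refer to $N$ unless we say otherwise.

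Fix $m\geq2$, and set $n=m^2+3m+2$ and $b_m=c_n+n+3$. We say that $p$ is \emph{$m$-critical at $x\in S$} if the following conditions hold.
\begin{itemize}
\item Exactly one component $Q$ of $C_p$ contains $x$. It appears with coefficient one in $C_p$, and $g(Q)\geq b_me$.
\item The multiplicity of $C_p$ at $x$ is at most $m$, and $\theta(p,x)>0$.
\end{itemize}
Nothing is assumed on the other components of $C_p$.

Let $B$ be a small bidisc around $x$. For $q$ close to $p$, exactly one component $Q_q$ of $C_q$ meets $B$, with coefficient one, because any limit of such components contains $Q$. By lemma~\ref{limit}, $g(Q_q)\geq b_me$. So every $q$ close to $p$ with $\theta_B(q)>0$ is again $m$-critical.

\begin{lem}\label{count}
(i) For $q$ close to $p$, one has $\gamma(q)\leq h-\theta_B(q)$.\\
(ii) Let $T$ be an irreducible locally closed analytic subset close to $p$, of codimension $c<n$. Assume that, at a general $q\in T$, the characteristic forms of the family $(Q_q)$ vanish on a divisor of degree $\kappa$. Then $c\geq\theta_B(q)+\kappa$.
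\end{lem}

\pf \emph{(i)} Let $\Sigma\to S$ be a stable limit, over $q$, of normalizations of general curves of $V$. Let $\Sigma'\subset\Sigma$ be the union of the normalization of $Q_q$ and of the components contracted to points of $B$. It is connected. Comparing Euler characteristics over $B$ shows that its arithmetic genus is $g(Q_q)+\theta_B(q)$. The other components of $\Sigma$ have total genus at least $\gamma(q)-g(Q_q)$.

\emph{(ii)} Fix all the components of $C_q$ other than $Q_q$. By lemma~\ref{forms}, $Q_q$ still moves in a family of dimension at least
$$h-c-\bigl(\gamma(q)-g(Q_q)\bigr)\geq g(Q_q)-c+\theta_B(q)>c_ne.$$
Lemma~\ref{gonality} gives $c\geq\theta_B(q)+\min(\kappa,n)$, and we conclude because $c<n$. \eop

The aim of this section is to show that critical points lie in $\Delta$. We begin with double points, where the difficulty is to get rid of the other components of the curve.

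\begin{prop}\label{double}
If $p$ is $m$-critical at a double point of $C_p$, then $p\in\Delta$.
\end{prop}

\pf By lemma~\ref{equations} there is a prime divisor $W$ through $p$, with a branch along which $\theta_B>0$. Let $q$ be a general point of this branch, and let $R_1,\dots,R_s$ be the components of $C_q$ other than $Q_q$. We have
$$h-1=\dim W\leq\gamma(q)\leq h-\theta_B(q),$$
so equality holds throughout. Hence $Q_q$ and the $R_i$ move independently, and their characteristic forms are all their holomorphic forms. If $s=0$, lemma~\ref{nodal} concludes the proof. We assume $s>0$ and look for a contradiction.

\emph{The curve $Q_q$ is transverse to $R=\bigcup R_i$.} Keep $R$ fixed. If $Q_q$ passed through a singular point of $R$, the characteristic forms would have a common zero. If it met $R$ with multiplicity at least $2$ at a smooth point, we could fix that point at the cost of one dimension, and the forms would then vanish on a divisor of degree $2$. Both contradict lemma~\ref{gonality}.

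\emph{Choice of an arc.} After a base change ramified along $W$, the normalizations extend to a family of stable maps over a polydisc around $q$. Let $\Sigma\supset\Sigma'$ be the central fibre, as in the proof of lemma~\ref{count}. That proof now gives equalities. So each connected component of the closure of $\Sigma\setminus\Sigma'$ is a tree of smooth curves, attached to $\Sigma'$ at a single point. Its components of positive genus are unramified covers of the normalizations of distinct curves $R_i$. Choose such a tree $F_0$ which is not contracted. It is attached at a point of $Q_q$ whose image $x_0$ lies in $Q_q\cap R$.

On each component of $F_0$ choose the $A$-cycles of a symplectic basis, away from the nodes, and carry them to the nearby fibres. Integrating the pull-back of $\sigma$ along these cycles gives closed holomorphic $1$-forms $da_j$ on the polydisc. The number $da_j(v)$ is the $j$-th period of $\eta_v$. The $da_j$ are independent along $W$, since the $R_i$ move freely. So there is an arc $t\mapsto C_t$ through $q$, transverse to $W$, on which all the $a_j$ are constant. Let $\eta_t$ be the characteristic form of $\partial/\partial t$.

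\emph{An estimate.} Choose coordinates at $x_0$, defined near the closed unit bidisc $D$, with $Q_q=\{z=0\}$ and $R=\{w=0\}$. For $t\neq0$ small, $C_t$ meets $\{|w|=1\}\cap D$ in a single loop. On the normalization of $C_t$, this loop is the whole boundary of a subsurface $F_t$, which degenerates to the union of a disc and $F_0$. The $A$-periods of $\eta_t$ on $F_t$ vanish.

After rescaling $z$, we may assume that $F_0$ has no node and no ramification point over the circle $|z|=1$. Over a thin annulus around this circle, $F_t$ then consists of sheets $w=w_j(z,t)$, which are holomorphic in $t$ and vanish at $t=0$. There is at least one such sheet. None vanishes identically, as $C_t$ is integral. Let $a\geq1$ be the least order in $t$ of the $w_j$. Then $|w_j|\leq C|t|^a$ for some constant $C$. By (\ref{char}), the $L^2$ norm of $\eta_t$ on these sheets is at least a positive constant times $|t|^{a-1}$.

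Now consider the part of $F_t$ which lies over $D$ and on which $|w|>C|t|^a$. It avoids $|z|=1$, so $w$ maps it properly onto the annulus $C|t|^a<|w|\leq1$. The degree is one, as we see on $|w|=1$. On this annulus write
$$\eta_t=\sum_{i\neq-1}u_i\,w^i\,dw.$$
There is no residue, because the loop bounds $F_t$. The sum $\sum|u_i|^2$ is bounded independently of $t$, because the family is smooth near the loop.

Put $r=2C|t|^a$, and let $F_{t,r}$ be what remains of $F_t$ when the part $|w|>r$ of the annulus is removed. As the $A$-periods vanish, Riemann's bilinear relation reduces to its boundary term:
$$\sqrt{-1}\int_{F_{t,r}}\eta_t\wedge\overline{\eta}_t
=2\pi\sum_{i\neq-1}\frac{|u_i|^2r^{2i+2}}{i+1}
\leq2\pi r^2\sum_{i\geq0}|u_i|^2 .$$
The sheets above lie in $F_{t,r}$, so the $L^2$ norm of $\eta_t$ on them is $O(|t|^a)$. This contradicts the lower bound when $t\to0$. \eop

\subsection{Points of higher multiplicity}

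\begin{prop}\label{higher}
Every $m$-critical point $p$ lies in $\Delta$.
\end{prop}

\pf Since $\Delta$ is closed, it is enough to find points of $\Delta$ arbitrarily close to $p$.

\emph{Step 1: bounding the singularity.} By lemma~\ref{equations}, $p$ lies on an irreducible germ $Z$ of codimension at most $m$ along which $\theta_B>0$. Replace $p$ by a general point of $Z$, and $x$ by a point with positive jump. The singularity at $x$ then varies equisingularly along $Z$.

We claim that there are at most $m$ points, equal or infinitely near to $x$, at which the strict transform of $C_p$ is singular. Suppose there are $m+1$ of them, which we choose together with their predecessors. Fixing them costs at most $m+2$ dimensions in $Z$. The characteristic forms then vanish on a divisor of degree $2m+2$. Lemma~\ref{count} gives $2m+2\geq1+(2m+2)$, which is absurd.

\emph{Step 2: regular germs.} We blow up these singular points one after the other. Let $Y\to S$ be one of the stages, let $m_1,\dots,m_r$ be the multiplicities of $C_p$ at the points already blown up, and put $\kappa=\sum m_i\leq m^2$. Consider the points $q$ close to $p$ such that $C_q$ has the same multiplicities at the same points. For such $q$, let $\Gamma_q\subset Y$ be the strict transform, so that $K_Y\cdot\Gamma_q=\kappa$. Let $y$ be the next point to be blown up, and let $m'$ be the multiplicity of $\Gamma_p$ there.

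An irreducible germ $(T,p)$ of such points will be called \emph{$j$-regular} if it has codimension at most $\kappa+j$, and if $\Gamma_q$ has multiplicity at least $j$ at $y$ for all $q\in T$. By lemma~\ref{count}, its general member then has multiplicity exactly $j$ at $y$, and satisfies $\theta_B=0$. All the codimensions met below are at most $\kappa+3m+1<n$. We shall prove the following.

\smallskip
\noindent\emph{Claim. Let $T^0$ be $0$-regular, and let $T\subset T^0$ be $j$-regular with $j<m'$. Then either $p\in\Delta$, or $T^0$ contains a $j'$-regular germ with $j'>j$.}
\smallskip

This implies the proposition. Indeed, $(N,p)$ is $0$-regular for $Y=S$, and an $m'$-regular germ is $0$-regular for the next stage. So if $p\notin\Delta$, we reach a $0$-regular germ at the stage where $\Gamma_p$ is smooth over $x$. Its general member has $\theta_B=0$ and $\delta_B\geq\sum m_i(m_i-1)/2=\delta_B(p)$. This contradicts $\theta_B(p)>0$.

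\emph{Step 3: raising the multiplicity.} Let $\pi:Y'\to Y$ be the blow-up of $y$, with exceptional curve $E$. For $q\in T$ put $\Gamma'_q=\pi^*\Gamma_q-jE$. Then $\Gamma'_q\cdot E=j$, and $\Gamma'_p$ contains $E$. Choose distinct points $l_0,\dots,l_j$ on $E$. Put $T_0=T$, and let $T_{i+1}$ be an irreducible component at $p$ of $\{q\in T_i: l_i\in\Gamma'_q\}$.

Let $i\leq j$ be the first index such that $\Gamma'_q$ contains $E$ for all $q\in T_{i+1}$. The germ $T_i$ has codimension at most $\kappa+j+i$. Its general member does not contain $E$, and passes through $l_0,\dots,l_{i-1}$. So $\theta_B=0$ generically on $T_i$, by lemma~\ref{count}.

Let $q$ be general in $T_{i+1}$, and let $j+a$ be the multiplicity of $\Gamma_q$ at $y$, so that $a\geq1$. Choose nested branches of $T_i\subset T\subset T^0$ at $q$. The general members of these three branches have the same $\delta_B$. By semicontinuity, they give the same value $\theta$ for the jump of $\Gamma_q$ at $y$, and $\theta\leq\theta_B(q)$.

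Suppose $\theta=0$. Apply lemma~\ref{equations}\,(i) to the normalization of the branch of $T^0$. It shows that the locus in $T^0$ where the multiplicity at $y$ is at least $j+a$ has codimension at most $\kappa+j+a$ at $q$. The same then holds at $p$, and we get a $(j+a)$-regular germ. From now on we assume $\theta>0$.

\emph{Step 4: the shape of $\Gamma_q$.} Take a sequence of general points $s\in T_i$ tending to $q$. Let $\Sigma_\alpha$ be the components of the normalization of $\Gamma_s$ in a small bidisc around $y$, with genera $g_\alpha$ and $b_\alpha$ boundary circles. These circles correspond to the branches $\beta$ of $\Gamma_q$ at $y$. Write $\beta'$ for the strict transform of $\beta$ on $Y'$, and $\nu_\beta$ for the multiplicity of $\beta'$.

After passing to a subsequence, the image of $\Sigma_\alpha$ in $Y'$ converges to the sum of $a_\alpha E$ and of the $b_\alpha$ corresponding branches $\beta'$. Let $j_\alpha$ be its intersection number with $E$. We have $\sum a_\alpha=a$ and $\sum j_\alpha=j$. Assign each of $l_0,\dots,l_{i-1}$ to one $\Sigma_\alpha$ whose image contains it. Say that $\Sigma_\alpha$ receives $i_\alpha$ of them; then $i_\alpha\leq j_\alpha$. Let $\varphi_\alpha$ be the number of its branches $\beta'$ that pass through one of $l_0,\dots,l_{i-1}$.

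Let $f$ be the number of other points of $E$ lying on the branches $\beta'$, so that $f\leq\sum(b_\alpha-\varphi_\alpha)$. Fix these $f$ points inside $T_{i+1}$. The resulting family has codimension at most $\kappa+j+i+1+f$. By lemma~\ref{forms} applied on $Y'$, its characteristic forms vanish on a divisor of degree at least
$$(\kappa+j+a)+\sum_\beta(\beta'\cdot E+\nu_\beta-1)=\kappa+2(j+a)+\sum_\beta(\nu_\beta-1).$$
Lemma~\ref{count} and (\ref{jump}) now give
\begin{equation}\label{ch}
i+1\geq\sum_\alpha(g_\alpha+j_\alpha+2a_\alpha+\varphi_\alpha-1)+\sum_\beta(\nu_\beta-1).
\end{equation}
If $a_\alpha=0$, then $j_\alpha\geq b_\alpha\geq1$ and $\varphi_\alpha\geq i_\alpha$, so the term of index $\alpha$ is at least $i_\alpha$. If $a_\alpha\geq1$, it is at least $i_\alpha+1$. Since $a\geq1$, all our inequalities are equalities. This has the following consequences.
\begin{itemize}
\item There is a single index $\alpha_0$ with $a_{\alpha_0}>0$, and $a=1$.
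\item The branches $\beta'$ are smooth, and meet $E$ at distinct points.
\end{itemize}
In particular, the $\delta$-invariant of $\Gamma_q$ at $y$ is $j(j+1)/2$.

\emph{Step 5: a double point.} Take a branch $\beta'$ belonging to $\alpha_0$, and let $y_1$ be the point where it meets $E$. Then $\Gamma'_q=E+\beta'$ near $y_1$. The jump of the family $(\Gamma'_s)$ at $y_1$ is positive, on $T_i$ and hence on $T$. Otherwise $\beta'$ would deform to a disc forming by itself one of the $\Sigma_\alpha$, with $a_\alpha=0$.

Apply lemma~\ref{equations}\,(ii), with multiplicity $2$, to the normalization of the branch of $T$. We get an irreducible germ $W\subset T$ at $q$, of codimension at most $\kappa+j+1$ in $N$, along which $\Gamma'_s$ has a double point $y_s$ with positive jump. Let $s$ be general in $W$.

If $\Gamma_s$ had multiplicity $j+1$ at $y$, its $\delta$-invariant there would be at least that of $\Gamma_q$. We would get $\theta_B(s)\geq\theta\geq1$, and $W$ would have codimension at least $\kappa+j+2$. So $\Gamma'_s$ is the strict transform of $C_s$, and the jump at $y_s$ gives $\theta_B(s)\geq1$.

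If $y_s$ were on the exceptional locus of $Y'\to S$, we could fix it at the cost of one dimension. The forms would then vanish on a divisor of degree $\kappa+j+2$, and lemma~\ref{count} would give $\kappa+j+2\geq1+(\kappa+j+2)$.

Hence the image of $y_s$ is a double point of $C_s$, at which $s$ is $m$-critical. By proposition~\ref{double}, $s\in\Delta$. So $q\in\Delta$, and finally $p\in\Delta$. \eop

\section{Forcing a degeneration}\label{forcing}

In this section we prove theorem~\ref{degen}. We keep the notations $V$, $N$, $\Delta$, and we assume $h\geq\epsilon e^2$. Choose an integer $\mu\geq\max(2,128/\epsilon^2)$, and set
$$K=\frac{\mu(\mu+1)}{2},\qquad \rho=\frac{h}{2e}\geq\frac{\epsilon e}{2},\qquad \omega=Ke+\frac{4e^2}{\mu}.$$
We take $e$ so large that
\begin{equation}\label{constants}
\omega+2K\leq\rho^2/4\qquad\mbox{and}\qquad\rho^2-K\geq b_Ke.
\end{equation}
From now on, critical means $K$-critical.

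\subsection{Marked families}

A \emph{marked family} is a normal irreducible projective variety $T$ with a finite morphism to $N$, together with a decomposition $C_t=Q_t+R_t$. Here $t\mapsto Q_t$ and $t\mapsto R_t$ are morphisms to linear systems, and the general $Q_t$ is integral.

Let $g(T)$ and $e(T)$ be the genus and the degree of the general $Q_t$. Let $d(T)$ be the dimension of a general fibre of $t\mapsto R_t$. By lemma~\ref{forms}, $d(T)\leq g(T)$. Define the \emph{loss} of $T$ by
$$\ell(T)=g(T)-d(T)+s(T),\qquad s(T)=\max\Bigl(0,\;2\rho^2-\rho\,\frac{g(T)}{e(T)}\Bigr).$$
The family $N$ itself, with $R_t=0$, has loss $0$.

If $s(T)\leq\rho^2/2$, then $g(T)/e(T)\geq3\rho/2$. Since $g(T)\leq e(T)^2$, this gives $e(T)\geq3\rho/2$ and $g(T)\geq9\rho^2/4$. In particular $\ell(T)\leq\rho^2/2$ implies $d(T)\geq\rho^2$.

\begin{lem}\label{restrict}
Let $T$ be a marked family, and let $Z\subset T$ be an irreducible closed subset. Assume that the general fibre of $t\mapsto R_t$ on $Z$ has dimension at least $d(T)-c$, where $c\geq0$ and $\ell(T)+c\leq\rho^2/2$. Then some finite cover $T'$ of $Z$ is a marked family, with
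$$\ell(T')\leq\ell(T)+c\qquad\mbox{and}\qquad e(T')\leq e(T).$$
The last inequality is strict if $Q_t$ is not integral for $t$ general in $Z$.
\end{lem}

The assumption on the fibres holds whenever $Z$ has codimension at most $c$ in $T$.

\medskip
\pf On a normal finite cover $T'$ of $Z$, write $Q_t=\sum a_iQ_{i,t}$. Here the general $Q_{i,t}$ are integral and distinct, of genus $g_i$ and degree $e_i$. Put $\lambda=g(T)-\sum g_i$. Lemma~\ref{limit} gives $\lambda\geq0$, and lemma~\ref{forms} gives $\sum g_i\geq d(T)-c$. So
$$0\leq\lambda\leq g(T)-d(T)+c\leq\rho^2/2 .$$
Mark a component $Q_i$ for which $g_i/e_i$ is largest. Then $g_i/e_i\geq(g(T)-\lambda)/e(T)$. As $e(T)\geq\rho$, we get
$$s(T')\leq s(T)+\lambda\leq\ell(T)+c\leq\rho^2/2.$$
Hence $g_i\geq9\rho^2/4$. If we had $a_i\geq2$, lemma~\ref{limit} would give $\lambda\geq g_i-1$, which is impossible. So $a_i=1$.

Fixing $R_t$ and all the $Q_{j,t}$, $j\neq i$, therefore fixes $C_t-Q_{i,t}$. It leaves at least $d(T)-c-\sum_{j\neq i}g_j$ dimensions. Thus $g_i-d(T')\leq g(T)-d(T)+c-\lambda$. Adding the bound on $s(T')$ gives the result. \eop

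Choose a countable algebraically closed field over which $S$ and its line bundles are defined. Call a tuple of points of $S$ \emph{generic} if it is generic over this field. Adding a very general point to a generic tuple gives a generic tuple.

\begin{lem}\label{nagata}
If a curve of degree $e$ has multiplicities $m_i\geq\mu$ at the points of a generic tuple $(x_1,\dots,x_r)$, then $\sum m_i\leq4e^2/\mu$.
\end{lem}

\pf Specialize the points to base points of a general pencil in $|aA|$, where $a=\lceil\sqrt r\,\rceil$. Intersecting the limit curve with a general member of the pencil gives $\sum m_i\leq ae\leq2e\sqrt r$. Since $\sum m_i\geq\mu r$, we get $\sqrt r\leq2e/\mu$, and the bound follows. \eop

\subsection{Imposing a multiple point}

Let $T_0$ be a marked family with $\ell(T_0)\leq\rho^2/4$. We say that a marked family $T$ is \emph{admissible over $T_0$} if the following conditions hold.
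\begin{itemize}
\item The image of $T$ in $N$ lies in that of $T_0$, and $e(T)\leq e(T_0)$.
\item There are a generic tuple $(x_1,\dots,x_r)$, possibly empty, and integers $m_i\geq\mu$, such that every $C_t$ has multiplicity at least $m_i$ at $x_i$, and
$$\ell(T)\leq\ell(T_0)+K\bigl(e(T_0)-e(T)\bigr)+\sum m_i .$$
\end{itemize}
The family $T_0$ is admissible over itself. By lemma~\ref{nagata}, an admissible family satisfies $\ell(T)\leq\ell(T_0)+\omega$. By (\ref{constants}), it satisfies $\ell(T)+K\leq\rho^2/2$.

\begin{prop}\label{step}
Let $T$ be admissible over $T_0$, and let $x\in S$ be very general. Let $\Lambda\subset T$ be the locus where $Q_t$ has multiplicity at least $\mu$ at $x$. Then $\Lambda$ is non-empty, and each irreducible component $Z$ of $\Lambda$ has one of the following properties.\\
(i) The general point of $Z$ maps to a critical point of $N$.\\
(ii) The image of $Z$ in $N$ lies in the image of an admissible family of dimension less than $\dim T$.
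\end{prop}

\pf The curves $Q_t$ form a projective family of dimension at least $d(T)\geq\rho^2>K$, and $\Lambda$ is defined by $K$ linear conditions on $Q_t$. So $\Lambda$ is non-empty, and $Z$ has codimension at most $K$ in $T$. Also $Z\neq T$, as $x$ is very general. Let $t$ be general in $Z$.

If $Q_t$ is not integral, apply lemma~\ref{restrict} to $Z$ with $c=K$. The degree of the marked component decreases, so the new family is admissible, and (ii) holds.

If $x\in R_t$, then $Z$ lies in a component $Z'$ of the divisor $\{t: x\in R_t\}$ of $T$. The image of $Z'$ under $t\mapsto R_t$ is smaller than that of $T$, so its general fibre has dimension at least $d(T)$. Apply lemma~\ref{restrict} to $Z'$ with $c=0$. Again (ii) holds.

In the remaining case $Q_t$ is integral, and it coincides with $C_t$ near $x$. Let $m\geq\mu$ be its multiplicity at $x$. Suppose that $m\geq K$, or that the jump at $x$ is zero. Then $Z$ has codimension at most $m$ in $T$. In the first case this is clear. In the second, pull back to $T$ the $m$ equations of lemma~\ref{equations}\,(i): they define a subset of $\Lambda$ through $t$. Apply lemma~\ref{restrict} with $c=\min(m,K)$, and add $x$ to the tuple with the integer $m$. Once more (ii) holds.

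Finally, suppose that $m<K$ and that the jump at $x$ is positive. Along $Z$ the curve $Q_t$ moves in dimension at least $d(T)-K$. So $g(Q_t)\geq\rho^2-K\geq b_Ke$, and (i) holds. \eop

\begin{cor}\label{exist}
Let $T$ be a marked family, and let $Z\subset T$ be a closed subvariety of codimension $c$, with $\ell(T)+c\leq\rho^2/4$. Then the image of $Z$ in $N$ contains a critical point.
\end{cor}

\pf Lemma~\ref{restrict} gives a marked family $T_0$ over $Z$, with $\ell(T_0)\leq\rho^2/4$. Apply proposition~\ref{step} to an admissible family over $T_0$ of least dimension. \eop

\noindent\textbf{Proof of theorem~\ref{degen}.}
Critical points lie in $\Delta$, by proposition~\ref{higher}. Corollary~\ref{exist}, applied to $T=N$, shows that $\Delta$ is non-empty and meets every subvariety of codimension at most $\rho^2/4$. As $\rho^2/4\geq\epsilon^2e^2/16$, it only remains to prove that $\Delta$ is connected.

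Suppose that $\Delta$ is the disjoint union of two non-empty closed subsets $\Delta'$ and $\Delta''$. Call a variety over $N$ \emph{mixed} if its image contains critical points of both $\Delta'$ and $\Delta''$. The general point of each component of $\Delta$ is critical, so $N$ is mixed. Choose a mixed family $T$, admissible over $N$, of least dimension. It satisfies $\ell(T)\leq\omega$. Let $\Lambda\subset T$ be as in proposition~\ref{step}.

Let $t\in T$ map to a critical point of $\Delta'$. By lemma~\ref{equations}\,(ii), some germ through $t$, of codimension at most $K$ in $T$, maps to critical points. It maps into $\Delta$, hence into $\Delta'$. So the preimage of $\Delta'$ in $T$ has a component $Z'$ of codimension at most $K$. The curves $Q_t$, $t\in Z'$, form a family of dimension at least $\rho^2-K>K$. Therefore $Z'$ meets $\Lambda$, along subvarieties of codimension at most $2K$. By corollary~\ref{exist} and (\ref{constants}), the image of $\Lambda$ contains a critical point of $\Delta'$. In the same way it contains a critical point of $\Delta''$.

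Now $\Lambda$ is the preimage of a linear space of codimension at most $K$, under a morphism from an irreducible projective variety with image of dimension greater than $K$. So it is connected \cite[Theorem 2.1]{fl}. It is also locally defined by $K$ equations in the normal variety $T$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{sga}, any two of its components are then joined by a chain of components, in which consecutive ones meet in codimension at most $K+1$ in $T$. The image of each such intersection contains a critical point, by corollary~\ref{exist}. It follows that some component $Z$ of $\Lambda$ is mixed.

If $Z$ has property (i) of proposition~\ref{step}, its image is an irreducible subset of $\Delta$, so $Z$ is not mixed. If it has property (ii), we get a mixed admissible family of smaller dimension. Both are contradictions. \eop

\section{Connectedness}\label{conn}

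We now assume $\Pic(S)=\Z\cdot L$, and we take $A=3L$. For a curve $C=\sum a_iC_i$, with the $C_i$ integral and distinct, define its \emph{weight} by
$$\wt(C)=\sum a_i\max(g(C_i),1).$$
The weight is additive. If $C\in V_{j,t}$, then $\sum a_i\leq j$, and lemma~\ref{limit} gives
\begin{equation}\label{weight}
\wt(C)\leq t+j.
\end{equation}
The next two lemmas give a partial converse. They use the following fact \cite{dh}. In the versal deformation of a reduced plane curve singularity with invariant $\delta$, and for each $\delta'\leq\delta$, there is a subvariety of codimension $\delta'$ through the origin along which the total $\delta$-invariant is at least $\delta'$.

\begin{lem}\label{up}
Let $C\in|jL|$ be integral, and let $g(C)\leq t\leq p_a(j)$. Then $C$ lies on an irreducible subvariety of $|jL|$ of dimension $t$, whose general member is integral of genus $t$.
\end{lem}

\pf Pull back the subvarieties above, with $\sum\delta'=p_a(j)-t$. We get a germ at $C$ of dimension at least $t$, made of integral curves of genus at most $t$. Lemma~\ref{forms} gives equality in both. \eop

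\begin{lem}\label{smooth}
Let $C\in|jL|$ be any curve, of degree $e$. If $\wt(C)<t\leq p_a(j)$ and $t>c_4e+3$, then $C\in V_{j,t}$.
\end{lem}

\pf By lemmas \ref{up} and \ref{nodal}, it is enough to show that $C$ is a limit of integral curves of genus at most $\wt(C)+1$.

Using lemma~\ref{up}, deform independently each of the $a_i$ copies of $C_i$ to a general member of a family of genus and dimension $\max(g(C_i),1)$. The characteristic forms of such a family have no common zero. By (\ref{char}), its general member avoids any given point and is not tangent to any given curve. We may thus assume that $C$ is reduced, with $s$ components of total genus $\wt(C)$, and that distinct components meet only at ordinary nodes of $C$. We may also assume $s\geq2$.

Any two components meet in at least $L^2\geq2$ points. So we can choose $s$ nodes which join the components in a cycle. The total $\delta$-invariant of $C$ is $p_a(j)-\wt(C)+s-1$. Require that it be preserved at all the other singular points. This defines a germ in $|jL|$ of dimension at least $\wt(C)+1$.

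The members of this germ on which one of the $s$ nodes persists have components of total genus $\wt(C)$. By lemma~\ref{forms}, they form a subset of dimension at most $\wt(C)$. On the other members the whole cycle is smoothed, so they are integral of genus $\wt(C)+1$. \eop

\noindent\textbf{Proof of theorem~\ref{connected}.}
Put $t=\lfloor h/2\rfloor$, and fix $H\in|L|$. Since $h$ grows like $k^2$, for $k$ large we have
$$t+2k+1+kp_a(1)<h,\qquad t>kL^2,\qquad t>3c_4kL^2+3.$$
Moreover theorem~\ref{degen} applies to $|jL|$ in every genus greater than $t$, for all $j\leq k$ with $p_a(j)>t$. Indeed such a $j$ tends to infinity with $k$, and $t$ is at least a fixed multiple of $j^2$.

By lemma~\ref{smooth}, for $0\leq j\leq k$,
\begin{equation}\label{inside}
D\in|jL|\ \mbox{ and }\ \wt(D)\leq t+2k+1\quad\Longrightarrow\quad(k-j)H+D\in V_{k,h}.
\end{equation}
In particular $kH\in V_{k,h}$. Let $X$ be the connected component of $V_{k,h}$ containing $kH$. We show by induction on $j$ that $(k-j)H+D\in X$ for every $D\in|jL|$ of weight at most $t+k$. This is clear for $j=0$.

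Suppose $p_a(j)\leq t+k$. By (\ref{weight}), every member of $|jL|$ has weight at most $t+2k$. So $(k-j)H+|jL|$ lies in $V_{k,h}$, by (\ref{inside}). This set is connected and contains $kH$.

Suppose $p_a(j)>t+k$. By lemma~\ref{smooth}, $D$ lies in a component $V'$ of $V_{j,t+k+1}$. By (\ref{weight}) and (\ref{inside}), the connected set $(k-j)H+V'$ lies in $V_{k,h}$. By theorem~\ref{degen}, applied $k+1$ times, $V'$ contains a component $V''$ of $V_{j,t}$. The linear subspace $H+|(j-1)L|$ has codimension less than $kL^2$ in $|jL|$, and $\dim V''=t>kL^2$. So $V''$ contains a curve $H+D'$. By (\ref{weight}), $\wt(D')\leq t+k$. The induction hypothesis gives $(k-j+1)H+D'\in X$, hence $(k-j)H+V'\subset X$.

Finally, by theorem~\ref{degen} again, every irreducible component of $V_{k,h}$ contains a curve of $V_{k,t}$. That curve has weight at most $t+k$, so it lies in $X$. Therefore $V_{k,h}=X$. \eop

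\end{document}
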